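# Interacting spinor and scalar fields in a general Bianchi type-I Universe: Threshold of oscillations and singularity-free solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derivatively coupled spinor and scalar fields, a perfect fluid and a cosmological constant $\Lambda$ are studied in a non-diagonal Bianchi type-I space-time, with all Einstein equations imposed. For any coupling $F(S)$ and non-negative spinor energy, oscillations are shown to exist if and only if $\Lambda$ exceeds an explicit threshold. For $F=|S|^n$ the criterion is $n>2$, $\Lambda>c_n\kappa|m|\lambda^{-1/n}$. For a massive spinor and any superquadratic coupling depending on both spinor invariants, an open set of eternally oscillating solutions is obtained above a threshold proportional to $|m|$. The geodesically complete oscillatory solutions are then classified. All anisotropic diagonal ones are singular. Spin removes the singularity on a hypersurface of initial data, which for $F=F(S)$ contains anisotropic universes with exactly periodic metrics.

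## I. INTRODUCTION

Shear grows rapidly in a contracting universe, so every model of an oscillating universe has to be tested against anisotropy. The simplest setting for this test is the Bianchi type-I (BI) space-time. Saha and Boyadjiev [1,2] filled it with a fluid and with spinor and scalar fields interacting through $\frac12\lambda F\varphi_{,\alpha}\varphi^{,\alpha}$. Here $F$ depends on $I=S^2$ and $J=P^2$, with $S=\bar\psi\psi$ and $P=i\bar\psi\gamma^5\psi$. For $F=S^n$ and $\Lambda>0$ they found numerically that the volume scale oscillates in a finite range of an integration constant $E$. We keep their sign convention, in which $\Lambda>0$ is attractive.

That analysis leaves three problems. The constant $E$ is treated as free, although the $00$ Einstein equation restricts it. Dependence on $J$ is handled only for a massless spinor and special $F$. Finally, a bounded volume does not guarantee a nonsingular space-time.

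Saha [3] later showed that the off-diagonal Einstein equations severely restrict diagonal metrics. For the linear Dirac field the non-diagonal problem was solved by Henneaux [4] and by Zhelnorovich [5], who also found a branch with trigonometric metric coefficients. In that theory, however, the volume reaches zero when $\Lambda$ is attractive. Cyclic spinor universes are known in the isotropic case [6,7]. Recent work on BI models includes bounces driven by an interacting vacuum [8] and incompleteness under the null energy condition [9].

In this paper we treat all three problems for the general BI metric. We find the exact condition for oscillations when $F=F(I)$ (Theorem 1), prove their existence for a massive spinor with general $F(I,J)$ (Theorem 2), and determine which oscillatory solutions are singularity-free (Theorem 3). The integration of the shear in Sec. II B adapts [4,5]. Theorem 2 uses Arnold's idea of a perpetual adiabatic invariant [10] and Moser's twist theorem [11]. KAM theory has been discussed for other cyclic models, for instance in [12].

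## II. FUNDAMENTAL EQUATIONS AND GENERAL SOLUTIONS

### A. Field equations

The Lagrangian of the classical spinor and scalar fields is

$$
L=\frac i2\left[\bar\psi\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bar\psi\gamma^\mu\psi\right]-mS+\frac12 f\,\varphi_{,\alpha}\varphi^{,\alpha},\qquad f=1+\lambda F. \tag{2.1}
$$

We regard $f$ as a smooth positive function of $(S,P)$ and put

$$
\nu=(Sf_S+Pf_P)/f .
$$

The fluid is comoving, with density $\varepsilon\ge0$ and pressure $\zeta\varepsilon$, $0\le\zeta\le1$. All fields depend on $t$ only, and

$$
ds^2=dt^2-h_{ij}(t)\,dx^idx^j,\qquad h=e^Te,\qquad \tau=\det e>0. \tag{2.2}
$$

By a time-dependent rotation of the triad $e$ we make $K=\dot e e^{-1}$ symmetric. The expansion and the densitized shear are

$$
\theta=\operatorname{tr}K=\dot\tau/\tau,\qquad \Pi=\tau\left(K-\tfrac13\theta\,\mathbb 1\right).
$$

From now on the Dirac matrices are the flat ones, and $a,b,c$ are triad indices. In $\nabla\psi=\partial\psi-\Gamma\psi$ the connection is $\Gamma_0=0$, $\Gamma_a=\frac12K_{ab}\gamma^b\gamma^0$.

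The scalar and fluid equations give

$$
\dot\varphi=\frac{C}{\tau f},\qquad \varepsilon=\frac{\varepsilon_0}{\tau^{1+\zeta}}, \tag{2.3}
$$

with constants $C$ and $\varepsilon_0$. For $V=\sqrt\tau\,\psi$ the spinor equation is

$$
i\dot V=(b_1\beta_1+b_2\beta_2)V,\qquad b_1=m-\tfrac12\dot\varphi^2f_S,\qquad b_2=-\tfrac12\dot\varphi^2f_P. \tag{2.4}
$$

The matrices $\beta_1=\gamma^0$, $\beta_2=i\gamma^0\gamma^5$, $\beta_3=\gamma^5$ obey the Pauli algebra. They commute with the spin matrices $\Sigma_a$, defined by $[\gamma^a,\gamma^b]=-2i\epsilon_{abc}\Sigma_c$. Set

$$
z_j=V^\dagger\beta_jV,\qquad w_a=\frac\kappa4V^\dagger\Sigma_aV,\qquad W_{ab}=\epsilon_{abc}w_c ,
$$

where $\kappa$ is the Einstein constant. Then $z_1=\tau S$, $z_2=\tau P$, and

$$
\dot z=2(b_1,b_2,0)\times z,\qquad \dot w=0. \tag{2.5}
$$

The two Pauli algebras identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$. The Schmidt decomposition of $V$ shows that

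$$
R\equiv|z|=4|w|/\kappa=\text{const}. \tag{2.6}
$$

Every pair $(z,w)$ obeying (2.6) is realized by a product vector $V$.

The energy-momentum tensor of the fields is

$$
T_{\mu\nu}=\frac i2\left[\bar\psi\gamma_{(\mu}\nabla_{\nu)}\psi-\nabla_{(\mu}\bar\psi\gamma_{\nu)}\psi\right]+f\varphi_{,\mu}\varphi_{,\nu}-g_{\mu\nu}L .
$$

Its components $T_{0a}$ vanish, because $\{\gamma_0,\Gamma_a\}=0$ and $\gamma^0\gamma^a$ anticommutes with $\beta_1,\beta_2$. Using (2.4) and $\{\gamma_a,\Gamma_b\}=iK_{bc}\epsilon_{acd}\Sigma_d\gamma^0$, and adding the fluid, we get

$$
T_{00}=\rho=mS+\rho_\varphi+\varepsilon,\qquad T_{ab}=p\,\delta_{ab}+\frac{[W,K]_{ab}}{\kappa\tau}, \tag{2.7}
$$

where

$$
\rho_\varphi=\frac{C^2}{2\tau^2f},\qquad p=(1-\nu)\rho_\varphi+\zeta\varepsilon .
$$

The full Einstein system is therefore

$$
\frac{\theta^2}{3}=\kappa\rho-\Lambda+\frac{\operatorname{tr}\Pi^2}{2\tau^2}, \tag{2.8a}
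$$

$$
\dot\theta=-\frac{3\kappa}2\left[mS+(2-\nu)\rho_\varphi+(1+\zeta)\varepsilon\right]-\frac{3\operatorname{tr}\Pi^2}{2\tau^2}, \tag{2.8b}
$$

$$
\tau\dot\Pi=[W,\Pi]. \tag{2.8c}
$$

By *initial data* we mean values of $(e,K,V,\dot\varphi,\varepsilon)$ satisfying (2.8a). A solution is called *oscillatory* if it exists for all $t$, and $\tau$ stays between two positive constants and has no limit in either time direction.

### B. The metric and the equation for the volume scale

Let $u=\int_0^t dt/\tau$, and choose coordinates in which $e(0)$ is a multiple of the unit matrix. Equation (2.8c) gives $\Pi=e^{uW}\Pi_0e^{-uW}$, so $\operatorname{tr}\Pi^2$ is constant. The matrix $\hat e=\tau^{-1/3}e$ obeys $d\hat e/du=\Pi\hat e$, whence $\hat e=e^{uW}e^{u(\Pi_0-W)}$. Thus for every $F$

$$
h=\tau^{2/3}\,e^{uM^T}e^{uM},\qquad M=\Pi_0-W,\qquad \operatorname{tr}M=0. \tag{2.9}
$$

The remaining equations are Hamiltonian. Put $q=-2\theta/3\kappa$ and

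$$
\mathcal H=mz_1+\frac{C^2}{2\tau f(z_1/\tau,z_2/\tau)}+\frac{\varepsilon_0}{\tau^\zeta}+\frac{\operatorname{tr}\Pi^2}{2\kappa\tau}-\frac{\Lambda\tau}{\kappa}-\frac{3\kappa}4\tau q^2 . \tag{2.10}
$$

Then (2.5), (2.8a) and (2.8b) are equivalent to

$$
\dot\tau=\partial_q\mathcal H,\qquad \dot q=-\partial_\tau\mathcal H,\qquad \dot z=2\nabla_z\mathcal H\times z,\qquad \mathcal H=0 . \tag{2.11}
$$

Each solution of (2.11) yields a solution of all the field equations, for any symmetric traceless $\Pi_0$ of the given norm and any direction of $w$.

Up to normalization and a shift, the constant $E$ of [1,2] is $\operatorname{tr}\Pi^2$. Values of $E$ which make this quantity negative must be discarded.

### C. The case $F=F(I)$

Now $b_2=0$, so $k=|z_1|$ is constant and $s\equiv|S|=k/\tau$. We assume that the spinor energy density $mS$ is non-negative. If $k=0$, then (2.8b) makes $\ln\tau$ concave and there are no oscillations, so let $k>0$. Smoothness of $f$ at $S=0$ is then not needed.

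Equation (2.8a) gives $\dot\tau^2$ as a smooth function of $\tau$. A solution is therefore oscillatory exactly when $\tau$ moves periodically between two simple zeros of this function.

At the minimum of $\tau$ we have $\theta=0$ and $\dot\theta>0$. By (2.8b),

$$
|m|s+(1+\zeta)\varepsilon+\frac{\operatorname{tr}\Pi^2}{\kappa\tau^2}<(\nu-2)\rho_\varphi . \tag{2.12}
$$

Hence $\nu>2$ and $\rho_\varphi>|m|s/(\nu-2)$ at that moment. Since (2.8a) gives $\Lambda\ge\kappa(|m|s+\rho_\varphi)$, it follows that

$$
\Lambda>\kappa|m|\,s_c,\qquad s_c=\inf_{\nu(s)>2}\; s\,\frac{\nu(s)-1}{\nu(s)-2}. \tag{2.13}
$$

Conversely, suppose that $\nu>2$ somewhere and that (2.13) holds. Then there is a point $s$ with $\nu>2$ and $\Lambda-\kappa|m|s>\kappa|m|s/(\nu-2)$. At this point the function

$$
\Phi(s)=\frac{s^2}{f(s)\,(\Lambda-\kappa|m|s)}
$$

decreases, because

$$
\frac{d\ln\Phi}{d\ln s}=2-\nu+\frac{\kappa|m|s}{\Lambda-\kappa|m|s}<0 .
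$$

By Sard's theorem there is a nearby point $s_2$ such that $\Phi'(s_2)<0$ and $\Phi(s_2)$ is a regular value. Since $\Phi(0)=0$, there is a largest $s_1<s_2$ with $\Phi(s_1)=\Phi(s_2)$.

Take $\Pi=0$, $\varepsilon_0=0$ and $\kappa C^2=2k^2/\Phi(s_2)$. Equation (2.8a) becomes

$$
\frac{\theta^2}3=(\Lambda-\kappa|m|s)\left[\frac{\Phi(s)}{\Phi(s_2)}-1\right].
$$

The right-hand side is positive between the simple zeros $s_1$ and $s_2$. This property survives small changes of $C$, $k$, $\varepsilon_0$ and $\Pi$. We have proved:

**Theorem 1.** *Let $F=F(I)$. Oscillatory solutions with $mS\ge0$ exist if and only if $\nu>2$ somewhere and $\Lambda>\kappa|m|s_c$. In that case they fill a nonempty open set of initial data, and their volume scale is periodic.*

Consider the power law $F=|S|^n$ with $\lambda,n>0$. Here $\lambda s^n=\nu/(n-\nu)$ with $0<\nu<n$. The minimum in (2.13) is reached when $\nu(n-\nu)=(\nu-1)(\nu-2)$. The criterion becomes

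$$
n>2,\qquad \Lambda>c_n\,\kappa|m|\,\lambda^{-1/n}, \tag{2.14}
$$

$$
c_n=\left(\frac{\nu_n}{n-\nu_n}\right)^{1/n}\frac{\nu_n-1}{\nu_n-2},\qquad \nu_n=\frac{n+3+\sqrt{(n+3)^2-16}}4 .
$$

For example, $c_4\approx2.59$.

Since $1/f=1-\nu/n$, inequality (2.12) takes the form

$$
|m|k\tau+(1+\zeta)\varepsilon_0\tau^{1-\zeta}+\frac{\operatorname{tr}\Pi^2}{\kappa}<\frac{C^2(\nu-2)}{2f}\le\frac{C^2(n-2)^2}{8n}. \tag{2.15}
$$

The integration constant is thus confined to

$$
0\le\operatorname{tr}\Pi^2<\kappa C^2\,\frac{(n-2)^2}{8n}. \tag{2.16}
$$

For $m=\varepsilon_0=0$ and $\Lambda>0$, every value in this range occurs. Indeed, (2.8a) then reads

$$
\frac{\theta^2}3=\frac{s^2\left(\kappa C^2/f+\operatorname{tr}\Pi^2\right)}{2k^2}-\Lambda .
$$

Under (2.16) the numerator vanishes at $s=0$ and decreases where $\nu=(n+2)/2$. A suitable $k$ therefore gives two simple zeros, as above.

The first example of [1] has $m=C=k=1$, $\lambda=0.1$, $n=4$. At the minimum of $\tau$, (2.15) requires both $\tau<1/8$ and $\tau<1/f<10\tau^4$, which are incompatible. The periodic curves of that example therefore violate the $00$ Einstein equation. The second example, with $m=0$ and $\zeta=1$, can oscillate only if $\varepsilon_0<1/16$.

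The assumption $mS\ge0$ cannot be dropped from Theorem 1. For $mS<0$, $n>1$ and $\Lambda=\varepsilon_0=0$, $\Pi=0$, one has $\theta^2=3\kappa s\,[C^2s/(2k^2f)-|m|]$. For large $C$ this is positive between two simple zeros, which persist for small $\Lambda$ of either sign.

### D. The general case $F=F(I,J)$

For a massive spinor and general $F$, neither $\tau S$ nor $\tau P$ is conserved, and (2.11) has two degrees of freedom. We assume only that

$$
f/(S^2+P^2)\to\infty\quad\text{as}\quad S^2+P^2\to\infty, \tag{2.17}
$$

and take $\Lambda>0$. The idea is that $R$ is a free integration constant. When it is large, $(z_1,z_2)$ moves rapidly round a closed curve, and the area inside this curve takes over the role of $k^2$.

We use twice the following consequence of continuous dependence on initial conditions.

(O) *Suppose closed orbits of a smooth planar vector field lie in a compact set, have bounded periods, and enclose areas bounded away from zero. Then each of their limit points lies on a closed orbit and is not an equilibrium.*

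**Level curves of $f$.** For a regular value $c>f(0,0)$, let $a(c)$ be the area inside the outermost component of $\{f=c\}$ surrounding the origin. The regular values form an open set of full measure, on which $a$ is smooth and increasing. By (2.17), $a(c)/c\to0$ at infinity. Hence $a'(c_0)<a(c_0)/c_0$ at some regular value $c_0$. Otherwise, integrating $(\ln a)'\ge1/c$ would bound $a/c$ from below.

Continue the curve at level $c_0$ to a maximal family of nested regular closed level curves $\Gamma_c$, $c_-<c<c_+$. From now on $a(c)$ is the area inside $\Gamma_c$. The derivative $a'=\oint dl/|\nabla f|>0$ is the period of $\Gamma_c$ as an orbit of the field $(f_P,-f_S)$. For a constant $Y$ define

$$
\Psi_Y(c)=a(c)\left(\frac1c+Y\right),\qquad G(c)=\frac{a}{c^2a'}-\frac1c,\qquad\text{so that}\quad \Psi_Y'=a'\,(Y-G). \tag{2.18}
$$

We have $G_0\equiv G(c_0)>0$, and we claim that $G$ takes smaller values on both sides of $c_0$. Suppose instead that $G\ge G_0$ on $(c_-,c_0]$ or on $[c_0,c_+)$. On that interval $a'<a/c$, and $\Psi_{G_0}$ is non-increasing. In the first case $a$ stays away from zero, since $c\ge\min f>0$. In the second case $a$ is bounded, which forces $c_+<\infty$. In both cases (O) gives a regular closed limiting curve. The family can be continued past it, contradicting maximality.

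There is thus an interval $[c_a,c_b]$ on which $G$ attains a maximum $G_*>0$ at an interior point $c_*$ and is smaller at both ends. The function $\Psi_{G_*}$ is non-decreasing there and has positive derivative at both ends. Fix $Y>0$ slightly below $G_*$. Then $\Psi=\Psi_Y$ satisfies

$$
\Psi'(c_*)<0,\qquad \Psi'(c_b)>0,\qquad \Psi(c_a)<\min_{[c_*,c_b]}\Psi . \tag{2.19}
$$

**The adiabatic invariant.** With $v=\theta/\sqrt{3\Lambda}$, the constraint $\mathcal H=0$ reads

$$
\frac{\mu z_1}{\tau}+\frac{A}{\tau^2f}+\frac{B}{\tau^{1+\zeta}}+\frac{Y}{\tau^2}=1+v^2, \tag{2.20}
$$

where

$$
\mu=\frac{\kappa m}\Lambda,\qquad A=\frac{\kappa C^2}{2\Lambda},\qquad B=\frac{\kappa\varepsilon_0}\Lambda,\qquad Y=\frac{\operatorname{tr}\Pi^2}{2\Lambda}.
$$

First take $\mu=B=0$, $A=1$, and $Y$ as in (2.19). For fixed $(\tau,v)$, Eq. (2.20) says that $f=c$, where $1/c+Y=\tau^2(1+v^2)$. It is satisfied on the curve $\tau\Gamma_c$ in the $(z_1,z_2)$ plane. Using $(c,v)$ as coordinates in place of $(\tau,v)$, the area inside this curve is

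$$
\mathcal A=\tau^2a(c)=\frac{\Psi(c)}{1+v^2}. \tag{2.21}
$$

Choose $c_2$ slightly above $c_*$, so that $\Psi'(c_2)<0$ and $y=\Psi(c_2)$ is a regular value of $\Psi$. Let $c_1>c_a$ be the nearest root of $\Psi=y$ to the left of $c_2$. Then

$$
v^2=\Psi(c)/y-1,\qquad c_1\le c\le c_2,
$$

is a regular closed level curve of $\mathcal A$.

Now decrease $y$. The two roots move apart as long as they remain simple. The root $c_2$ cannot reach $c_b$, because $\Psi'(c_b)>0$. By the last inequality in (2.19), $c_1$ then cannot reach $c_a$. So at some positive $y$ a root becomes multiple, and the growing closed curves accumulate at a critical point of $\mathcal A$.

By (O), their periods as orbits of $X=(\partial_v\mathcal A,-\partial_\tau\mathcal A)$ in the $(\tau,v)$ plane are unbounded, and in particular not constant. There is therefore a closed annulus of these orbits on which the frequency has nonzero derivative with respect to $\mathcal A$.

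Regular closed level curves, their areas and their periods depend smoothly on parameters. Hence there is $\mu_0>0$, depending only on $f$, with the following property. For $|\mu|<\mu_0$ and small $B>0$, Eq. (2.20) still defines a regular closed curve of area $\mathcal A(\tau,v)$, and $X$ still has such an annulus. We fix these values of the parameters.

**Large spin.** Take $z_3>0$, and put $\delta=1/(2R)$, $t'=t/\delta$. The system (2.11) becomes

$$
\frac{d(z_1,z_2)}{dt'}=\sqrt{1-4\delta^2(z_1^2+z_2^2)}\;(\partial_{z_2}\mathcal H,-\partial_{z_1}\mathcal H),\qquad \frac{d(\tau,q)}{dt'}=\delta\,(\partial_q\mathcal H,-\partial_\tau\mathcal H). \tag{2.22}
$$

It is smooth at $\delta=0$, where its orbits are the closed curves just described.

Fix an arc in the $(S,P)$ plane crossing the curves $\Gamma_c$ transversally. Requiring $(z_1,z_2)/\tau$ to lie on it defines a Poincaré section in $\mathcal H=0$, with coordinates $(\tau,q)$. Since $\mathcal H$ decreases outward across each curve, varying $(\tau,q)$ changes the area by

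$$
d\mathcal A=\oint\frac{d\mathcal H}{|\nabla_z\mathcal H|}\,dl=\oint d\mathcal H\;dt' .
$$

The return map is therefore

$$
(\tau,q)\mapsto(\tau,q)+\delta\,(\partial_q\mathcal A,-\partial_\tau\mathcal A)+O(\delta^2), \tag{2.23}
$$

with the remainder estimated in any $C^r$ norm. The vector field in (2.23) is a constant multiple of $X$. If $\vartheta$ is its uniformly rotating angle on the annulus, the map reads

$$
\vartheta\mapsto\vartheta+\delta\,[\Omega(\mathcal A)+g_1],\qquad \mathcal A\mapsto\mathcal A+\delta\,g_2,\qquad \Omega\neq0,\quad\Omega'\ne0, \tag{2.24}
$$

with $g_1,g_2=O(\delta)$. If $A,B,Y$ are changed by at most $\eta$, then (2.24) holds in the same coordinates with $g_1,g_2=O(\delta+\eta)$.

On $z_3>0$ the symplectic form $dq\wedge d\tau+dz_2\wedge dz_1/(2z_3)$ has a primitive $\alpha$. On the section it restricts to the area form $dq\wedge d\tau+O(\delta)$. The return map preserves $\oint\alpha$, by the Poincaré–Cartan theorem. Consequently every simple closed curve going round the annulus meets its image, since otherwise the region between them would have zero area.

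Moser's small twist theorem [11] states the following. For smooth $\Omega$ with $\Omega'\neq0$ there are $r$ and $\eta_0>0$, independent of $\delta\in(0,1]$, such that a smooth map (2.24) with this intersection property and $\|g_1\|_{C^r}+\|g_2\|_{C^r}<\eta_0$ has an invariant closed curve going round the annulus.

Divide our annulus into three concentric ones and apply the theorem to the inner and the outer. For small $\delta$ and $\eta$, every orbit starting in the middle annulus is trapped between two invariant curves. The return times are bounded below, so the solution exists for all $t$, with $\tau$ between positive constants. Since $\Omega\ne0$, the orbit circles the annulus forever in steps of order $\delta$, and $\tau$ has no limit in either direction. All the conditions imposed are open, and none involves the orientation of $w$ or the shape of $\Pi_0$. We have proved:

**Theorem 2.** *Let $f=1+\lambda F(I,J)$ be smooth and positive and satisfy (2.17). There is $\mu_0>0$, depending only on $f$, such that for every $m$ and every $\Lambda>\kappa|m|/\mu_0$ the oscillatory solutions contain a nonempty open set of initial data. This set includes data with a fixed $\operatorname{tr}\Pi^2>0$, every sufficiently large $R$, and every direction of the spin.*

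The exponent two in (2.17) is optimal. If $m=0$ and $\nu\le2$, as for $F=I+J$ with $\lambda>0$, then (2.8b) gives $\dot\theta\le0$ and there are no oscillations. For $m=0$ the condition $\Lambda>0$ is also necessary, by (2.8a).

### E. Singularities and periodic metrics

Take any oscillatory solution, for any $F$. By (2.8), $K$ and $\dot K$ are bounded, and so are all scalar polynomials in the Riemann tensor. To decide whether the space-time is singular we examine its geodesics.

A geodesic with affine parameter $\ell$ has conserved momenta $\xi_i=h_{ij}\,dx^j/d\ell$. By (2.9),

$$
\left(\frac{dt}{d\ell}\right)^2=\sigma+\tau^{-2/3}\left|e^{-uM^T}\xi\right|^2, \tag{2.25}
$$

where $\sigma=1,0,-1$ for timelike, null and spacelike geodesics. The ratio $u/t$ lies between positive constants. A geodesic can be continued as long as $t$ is bounded, since its velocity is then bounded.

The characteristic polynomial of $M$ is $x^3-\frac12(\operatorname{tr}M^2)\,x-\det M$, with

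$$
\operatorname{tr}M^2=\operatorname{tr}\Pi^2-2|w|^2,\qquad \det M=\det\Pi_0+w^T\Pi_0w .
$$

There are three cases.

1. The eigenvalues are $0,\pm i\omega$ with $\omega>0$. This happens exactly when
$$
\det\Pi_0+w^T\Pi_0w=0,\qquad \omega^2\equiv|w|^2-\tfrac12\operatorname{tr}\Pi^2>0 . \tag{2.26}
$$
Then $e^{uM}$ is bounded, so $dt/d\ell$ is bounded and all geodesics are complete.

2. $M^2=0$. Then $|dt/d\ell|\le\text{const}\cdot(1+|t|)$, and all geodesics are complete by Gronwall's inequality.

3. Otherwise, either $M$ is nilpotent with $M^2\ne0$, or it has an eigenvalue off the imaginary axis. In the latter case real parts of both signs occur, since $\operatorname{tr}M=0$. For $\xi$ outside two proper subspaces, $|e^{-uM^T}\xi|\ge\text{const}\cdot u^2$ at large $|u|$. By (2.25), almost every causal geodesic has finite affine length in both directions.

The incompleteness in case 3 is a curvature singularity. Suppose the Riemann tensor were bounded in a parallelly propagated frame along an incomplete end of a causal geodesic. The Killing vectors $\partial_i$ solve the Jacobi equation, which would be linear with bounded coefficients on a finite interval. Their components, and hence $h_{ij}=-g(\partial_i,\partial_j)$, would be bounded. Since $\det h=\tau^2$ is bounded below, $h^{-1}$ and $dt/d\ell$ would be bounded too, contradicting incompleteness. The singularity is thus of the non-scalar type discussed in [13].

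If $h$ is diagonal at all times, so are $\Pi$ and $\dot\Pi$. But $[W,\Pi]$ then has zero diagonal, so (2.8c) forces $[W,\Pi]=0$. The real parts of the eigenvalues of $M$ are then the eigenvalues of $\Pi$, and we are in case 3 unless $\Pi=0$.

For non-diagonal metrics, (2.26) can be satisfied with any $\Pi_0\neq0$. Let $\pi_1\ge\pi_2\ge\pi_3$ be its eigenvalues, so that $\pi_1>0>\pi_3$. Take $R$ so large that $2|w|^2>\operatorname{tr}\Pi^2$. Then $|\pi_1\pi_3|<|w|^2$, and

$$
-\frac{\det\Pi_0}{|w|^2}=\pi_2\,\frac{|\pi_1\pi_3|}{|w|^2}
$$

lies strictly between $\pi_3$ and $\pi_1$. It therefore equals $w^T\Pi_0w/|w|^2$ for some direction of $w$. Large $R$ is allowed in Theorem 2. It is also allowed in Theorem 1, where $z_2$ and $z_3$ do not affect $\tau$.

Oscillatory solutions with $C\ne0$ and $R>0$ include those constructed in both theorems. Near their data (2.8a) can be solved for $C$, so $M$ varies freely. Shifting its eigenvalues to $2x,\,-x\pm i\omega$ gives $\det M=2x(x^2+\omega^2)$, which has a simple zero at $x=0$. Hence (2.26) defines a smooth hypersurface.

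Finally, let $F=F(I)$, let $T$ be the period of $\tau$, and put $U=\int_0^Tdt/\tau$. Changing $R\ge k$ changes neither $\tau(t)$ nor $U$. We can therefore satisfy (2.26) with $\omega=2\pi N/U$ for any large integer $N$. Then $e^{UM}=\mathbb 1$ and $h(t+T)=h(t)$. We have proved:

**Theorem 3.**

*(i) An oscillatory solution is geodesically complete if and only if (2.26) holds or $M^2=0$. Otherwise almost every causal geodesic is incomplete in both directions, and the curvature along it is unbounded in a parallelly propagated frame. Every anisotropic diagonal oscillatory solution is singular in this sense.*

*(ii) The open sets in Theorems 1 and 2 each contain a nonempty smooth hypersurface of complete anisotropic solutions, for which $h$ and $h^{-1}$ are bounded at all times.*

*(iii) For $F=F(I)$, given any oscillatory solution, there is a complete solution with the same $\tau(t)$ and the same initial shear whose whole metric is periodic, with the period of $\tau$.*

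An explicit family of the metrics in (iii) is obtained by taking $M_{12}=-\omega\chi$ and $M_{21}=\omega/\chi$, with $\chi>1$ and all other entries zero:

$$
ds^2=dt^2-\tau^{2/3}\Big[(\cos\omega u\,dx^1-\chi\sin\omega u\,dx^2)^2+(\chi^{-1}\sin\omega u\,dx^1+\cos\omega u\,dx^2)^2+(dx^3)^2\Big]. \tag{2.27}
$$

Here $\omega=2\pi N/U$, $\operatorname{tr}\Pi^2=\frac12\omega^2(\chi-\chi^{-1})^2$, and the spin lies along the third axis with $\kappa R=2\omega(\chi+\chi^{-1})$.

## III. CONCLUSIONS

The spinor–scalar model of [1,2] has been analysed for the general BI metric with all Einstein equations imposed. For $F=F(I)$ and non-negative spinor energy, the exact condition for oscillations is (2.13). For a power law it becomes (2.14), and the integration constant obeys the sharp bound (2.16). For a massive spinor and any superquadratic $F(I,J)$, eternal oscillations occur on an open set of data once $\Lambda$ exceeds a multiple of $\kappa|m|$. We have not determined the best multiple in this case.

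An oscillating volume does not by itself remove the singularity, because the deformation caused by shear accumulates from cycle to cycle. A sufficiently large and suitably oriented spin makes the shear precess so that the deformation stays bounded. This gives complete anisotropic universes, including ones with exactly periodic metrics. It requires one equality on the initial data, and Theorem 3 shows that this tuning cannot be avoided.

By (2.8b), all oscillatory solutions violate the null energy condition, in agreement with [9]. Stability against inhomogeneous perturbations has not been considered.
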